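\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{bm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\act}{\curvearrowright}

\numberwithin{equation}{section}

\begin{document}

\title{On modular kernels and a tree of finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For HNN extensions of $\Z^\nu$ along proper subgroups of different finite indices, Kida proved that the kernel of the modular homomorphism is orbit equivalent to $F_\infty \times \Z$.
A short proof of this theorem is given.
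We exhibit a tree of finite cyclic groups whose fundamental group acts simply transitively on a level of the Bass-Serre tree of the HNN extension, and we turn the Bernoulli action of this group into a free action of $F_\infty$ by hand.
\end{abstract}

\maketitle


\section{Introduction}\label{sec-intro}

A treeing of a p.m.p.\ (probability-measure-preserving) action makes each orbit into a tree in a measurable way.
The notion goes back to Adams \cite{adams} and is central to Gaboriau's theory of cost \cite{gab-cost}.
By a theorem of Hjorth \cite{hjorth}, an ergodic p.m.p.\ action with a treeing of infinite cost has the same orbits as a free action of $F_\infty$, the free group of countably infinite rank.

Kida \cite{kida} applied these ideas to the group
\begin{equation}\label{eq-G}
G=\langle \, E,\, t\mid tat^{-1}=\tau(a)\ \text{for all}\ a\in E_-\, \rangle,
\end{equation}
where $E=\Z^\nu$ and $\tau \colon E_-\to E_+$ is an isomorphism between subgroups of finite indices $p=[E:E_-]$ and $q=[E:E_+]$.
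The case $\nu =1$ is that of the Baumslag-Solitar groups.
The \textit{modular homomorphism} $\bm{m}\colon G\to \Q_+^*$ is given by
\[\bm{m}(g)=\frac{[E: E\cap gEg^{-1}]}{[gEg^{-1}: E\cap gEg^{-1}]}.\]
Two countable groups are called \textit{orbit equivalent} if they have free p.m.p.\ actions on a standard probability space with the same orbits almost everywhere.
Our purpose is to give a short proof of the following:

\begin{thm}[{\cite[Theorem 1.1]{kida}}]\label{thm-main}
If $p>1$, $q>1$ and $p\neq q$, then the groups $\ker \bm{m}$ and $F_\infty \times \Z$ are orbit equivalent.
\end{thm}

The proof rests on one observation.
The vertices of the Bass-Serre tree of $G$ have an integer height, and $\ker \bm{m}$ acts transitively on the vertices of height $0$, with stabilizer $\Z^\nu$.
There is an explicit amalgam $\Gamma$ of finite cyclic groups which acts on the same tree, preserves the height, and is \textit{simply} transitive on the vertices of height $0$.
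It follows at once that $\ker \bm{m}$ and $\Gamma \times \Z^\nu$ have commuting actions with a common fundamental domain, and so are orbit equivalent.
It remains to compare $\Gamma$ with $F_\infty$.
This is easy because $\Gamma$ is built from finite groups: a treeing of its Bernoulli action is obtained by joining points to the least points of their finite orbits.

Let us compare this with earlier work.
Kida's proof forms the quotient of a translation groupoid by a normal subgroupoid, finds a treeing of this quotient, and induces a treeing on a part of its Maharam extension.
It then splits an extension of groupoids and applies Hjorth's theorem to a Bernoulli action of a groupoid.
Closer to our argument is the use of locally compact groups by Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{gpttw} in their measure equivalence classification of Baumslag-Solitar groups.
The facts recalled in \cite[Sections 1.1 and 2.1]{gpttw} suggest a second route to Theorem \ref{thm-main}.
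Following Cornulier and Valette \cite{cv}, one views $\ker \bm{m}$ as a lattice in $L\times \R^\nu$, where $L$ is a closed group of tree automorphisms.
One then uses treeability and cost for cross sections of actions of $L$ \cite{cgmtd}, checks that the cost is infinite, applies Hjorth's theorem, and improves measure equivalence to orbit equivalence.

We keep only the first step of that route.
With $\Gamma$ at hand, no groupoids or cross sections are needed, nor is Hjorth's theorem or any result on cost.
We use Bass-Serre trees, Haar measure and a classical theorem of Dye, the last only in two cases where it amounts to writing down an odometer (Remark \ref{rem-odometer}).

Our contribution is the use of $\Gamma$, and the techniques surrounding it are known.
Graphs of finite groups are the usual source of discrete groups of tree automorphisms \cite{bk}.
The collapsing argument in Lemma \ref{lem-treeing} is an instance of Gaboriau's induction \cite[Lemme II.8]{gab-cost}, which Kida also uses.
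Proposition \ref{prop-slide} is an easy special case of Hjorth's theorem, and we prove it by edge sliding, for which see Miller and Tserunyan \cite{mt}.
The affine action in Subsection \ref{subsec-app} appears in \cite{cv} and \cite{kida}, and for $\nu =1$ the fundamental domain used there appears in \cite[Section 2.1]{gpttw}.

Section \ref{sec-slide} gives a criterion for a treeing to yield a free action of $F_\infty$.
In Section \ref{sec-gamma}, we define $\Gamma$ and verify this criterion for it.
Theorem \ref{thm-main} is deduced in Section \ref{sec-domain}.


\section{Treeings and edge sliding}\label{sec-slide}

Measure spaces are standard and $\sigma$-finite, subsets of them and maps between them are Borel, and we freely discard invariant null sets.
Graphs may have loops and multiple edges, but trees have neither.
To \textit{collapse} a subtree of a graph is to delete its edges and identify its vertices, keeping all other edges.
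If a family of disjoint subtrees is collapsed, then the resulting graph is a tree if and only if the original one is \cite[I.2.3]{serre}.

\begin{thm}[Dye \cite{dye}]\label{thm-dye}
Every free p.m.p.\ action of a countably infinite abelian group has the same orbits, almost everywhere, as a free p.m.p.\ action of $\Z$.
\end{thm}

Call a map $\alpha \colon (Z, \zeta)\to (X, \mu)$ \textit{piecewise measure-preserving} if $Z$ has a countable partition such that $\alpha$ restricts on each piece to a measure-preserving bijection onto a subset of $X$.

\begin{defn}
A \textit{treeing} of a p.m.p.\ action $\Gamma \act (X, \mu)$ of a countable group is a measure space $(Z, \zeta)$ with two piecewise measure-preserving maps $\alpha, \beta \colon Z\to X$ satisfying the following condition.
In the graph on $X$ having one edge from $\alpha(z)$ to $\beta(z)$ for each $z\in Z$, every component is a tree whose vertex set is a $\Gamma$-orbit.
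\end{defn}

\begin{lem}\label{lem-match}
Let $P\act (X, \mu)$ be an ergodic p.m.p.\ action of a countable group, and let $\alpha \colon (Z, \zeta)\to (X, \mu)$ be piecewise measure-preserving, with $\zeta(Z)=1$.
Then there is a measure-preserving bijection $\tilde{\alpha}$ between conull subsets of $Z$ and $X$ such that $\tilde{\alpha}(z)\in P\alpha(z)$.
\end{lem}

\begin{proof}
Let $Z=\bigsqcup_k B_k$ be a partition as above, and enumerate the pairs $(k, g)$ with $g\in P$.
At stage $(k, g)$, put $\tilde{\alpha}(z)=g\alpha(z)$ for all $z\in B_k$ such that the earlier stages have neither assigned a value to $z$ nor used the value $g\alpha(z)$.
This produces a measure-preserving bijection $Z\setminus Z'\to X\setminus X'$ for some sets $Z'$ and $X'$, and hence $\zeta(Z')=\mu(X')$.
If $z\in Z'\cap B_k$ and $g\in P$, then $g\alpha(z)$ was used before stage $(k, g)$.
So $P\alpha(Z')$ is disjoint from $X'$.
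If $Z'$ were nonnull, then $P\alpha(Z')$ would be conull by ergodicity, contradicting $\mu(X')>0$.
\end{proof}

\begin{prop}\label{prop-slide}
Let $(Z, \zeta, \alpha, \beta)$ be a treeing of a free p.m.p.\ action $\Gamma \act (X, \mu)$, and let $P<\Gamma$ be an infinite abelian subgroup acting ergodically.
Suppose that a subset $Z_0\subset Z$ satisfies the following conditions:
\begin{enumerate}
\item[(1)] The components of the graph on $X$ with edge set $Z_0$ are the $P$-orbits.
\item[(2)] $\zeta(Z\setminus Z_0)=\infty$.
\end{enumerate}
Then the $\Gamma$-orbits are the orbits of a free p.m.p.\ action of $F_\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{thm-dye}, there is an automorphism $s_0$ of $(X, \mu)$ whose orbits are the $P$-orbits.
Since an infinite group acts freely, $\mu$ has no atoms, and neither does $\zeta$.
By (2), we can therefore write $Z\setminus Z_0=\bigsqcup_{i\geq 1}Z_i$ with $\zeta(Z_i)=1$.
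Lemma \ref{lem-match} gives isomorphisms $\alpha_i, \beta_i\colon Z_i\to X$ such that
\begin{equation}\label{eq-slide}
\alpha_i(z)\in P\alpha(z)\quad \text{and}\quad \beta_i(z)\in P\beta(z).
\end{equation}
After removing a $\Gamma$-invariant null set and the edges on it, all these maps are bijections.
Put $s_i=\beta_i\circ \alpha_i^{-1}$ for $i\geq 1$, and let the free generators of $F_\infty$ act as $s_0, s_1, s_2,\ldots$.
This action preserves $\mu$ and each $\Gamma$-orbit $O$.

Consider its Schreier graph on $O$, which has an edge from $x$ to $s_ix$ for each $x\in O$ and $i\geq 0$.
The $s_0$-edges form a bi-infinite line on each $P$-orbit.
Collapse these lines.
By (\ref{eq-slide}), the result has vertex set $P\backslash O$ and one edge from $P\alpha(z)$ to $P\beta(z)$ for each $z\in Z\setminus Z_0$ with $\alpha(z)\in O$.
By (1), the same graph results from the given tree on $O$ by collapsing the components of $Z_0$, so it is a tree.
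Hence the Schreier graph is a tree, which means that $F_\infty$ acts simply transitively on $O$.
\end{proof}


\section{A tree of finite cyclic groups}\label{sec-gamma}

In this section, we fix integers $2\leq p\leq q$.

\subsection{The group and its tree}\label{subsec-group}

By a \textit{$(p, q)$-tree} we mean a tree with an integer-valued function $h$ on its vertices, the \textit{height}, such that each vertex of height $n$ has $p$ neighbors of height $n-1$, $q$ neighbors of height $n+1$, and no others.
Any two $(p, q)$-trees admit a height-preserving isomorphism: match two vertices of height $0$, and extend over the spheres around them one at a time.

Let $A$ be the following rooted tree with heights.
The root $o$ has height $0$.
Each vertex of height $n\geq 0$ has $q$ children of height $n+1$, and each vertex of height $n\leq 0$ has $p$ children of height $n-1$.
(So the root has $p+q$ children.)
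Write $v'$ for the parent of a vertex $v\neq o$.
We define
\[\Gamma =\langle \, c_v\ (v\in A)\mid c_o=e,\ \ c_v^p=c_{v'}\ \text{if}\ h(v)>0,\ \ c_v^q=c_{v'}\ \text{if}\ h(v)<0\, \rangle.\]
This is the fundamental group of a tree of groups over $A$.
The vertex group $\Gamma_v=\langle c_v\rangle$ is cyclic, of order $p^{h(v)}$ if $h(v)\geq 0$ and of order $q^{-h(v)}$ if $h(v)\leq 0$.
The group of the edge between $v'$ and $v$ is $\Gamma_{v'}$, which is a subgroup of $\Gamma_v$.

By \cite[I.4.4, Theorem 9]{serre}, the vertex groups embed into $\Gamma$, and the following graph $S$ is a tree.
Its vertex set is $\bigsqcup_{v\in A}\Gamma /\Gamma_v$, and for each $v\neq o$, each coset $\gamma \Gamma_{v'}$ is joined by one edge to $\gamma \Gamma_v$.
We give the vertex $\gamma \Gamma_v$ the height $h(v)$, so that $\Gamma$ preserves the height.

\begin{lem}\label{lem-tree}
The tree $S$ is a $(p, q)$-tree, and $\Gamma$ acts simply transitively on its vertices of height $0$.
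\end{lem}

\begin{proof}
The neighbors of $\gamma \Gamma_v$ are the cosets $\gamma \Gamma_w$ for the children $w$ of $v$ and, if $v\neq o$, the $[\Gamma_v: \Gamma_{v'}]$ cosets of $\Gamma_{v'}$ contained in $\gamma \Gamma_v$.
If $h(v)>0$, there are $q$ of the first kind, lying above, and $p$ of the second kind, lying below.
If $h(v)<0$, there are $p$ of the first kind, lying below, and $q$ of the second kind, lying above.
If $v=o$, the children give $q$ neighbors above and $p$ below.
Finally, the set of vertices of height $0$ is $\Gamma /\Gamma_o=\Gamma$.
\end{proof}

\subsection{A treeing of the Bernoulli action}\label{subsec-treeing}

Let $\Gamma \act (X, \mu)$ be the Bernoulli action on $[0, 1]^\Gamma$, restricted to the conull set where it is free.
It is mixing, so every infinite subgroup acts ergodically.
Fix a Borel linear order on $X$, and for $v\in A$ put
\[f_v(x)=\min \Gamma_vx\quad \text{and}\quad M_v=\{ \, x\in X\mid f_v(x)=x\, \}.\]
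Then $M_o=X$, $M_v\subset M_{v'}$ and $\mu(M_v)=1/|\Gamma_v|$.
We set
\[Z=\{ \, (v, x)\mid v\neq o,\ x\in M_{v'}\setminus M_v\, \},\quad \alpha(v, x)=x,\quad \beta(v, x)=f_v(x),\]
and let $\zeta$ be the restriction to $Z$ of the product of the counting measure and $\mu$.
Both $\alpha$ and $\beta$ are piecewise measure-preserving, since $f_v$ agrees piecewise with elements of $\Gamma_v$.

\begin{lem}\label{lem-treeing}
These data form a treeing of the action $\Gamma \act (X, \mu)$.
\end{lem}

\begin{proof}
Fix an orbit $O=\Gamma x_0$.
Rename each vertex $\gamma \Gamma_v$ of $S$ as $(v, f_v(\gamma^{-1}x_0))$.
Since the action is free, this identifies the vertices of $S$ with the pairs $(v, x)$ such that $x\in M_v\cap O$.
The edges of $S$ then join
\[(v', x)\quad \text{to}\quad (v, f_v(x)),\qquad \text{for}\ v\neq o\ \text{and}\ x\in M_{v'}\cap O.\]
For a fixed $x\in O$, the set $\{ \, v\mid x\in M_v\, \}$ contains $o$ and is closed under taking parents.
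So the vertices with second coordinate $x$ span a subtree of $S$.
Collapse all these subtrees.
We obtain a tree with vertex set $O$, and the surviving edges are exactly those with $f_v(x)\neq x$, that is, with $(v, x)\in Z$.
Such an edge now joins $x$ to $f_v(x)$.
\end{proof}

\begin{cor}\label{cor-free}
The group $\Gamma$ is orbit equivalent to $F_\infty$.
\end{cor}

\begin{proof}
Choose a ray $o=v_0, v_1, v_2,\ldots$ in $A$ with $h(v_n)=n$.
The increasing union $P=\bigcup_n\Gamma_{v_n}$ is infinite and abelian, and acts ergodically.
Let $Z_0$ be the set of $(v, x)\in Z$ with $v$ on this ray.
We check the two conditions of Proposition \ref{prop-slide}.

Each edge in $Z_0$ has both ends in one $P$-orbit.
Conversely, since $f_{v_n}=f_{v_n}\circ f_{v_{n-1}}$, two consecutive terms of the sequence $x, f_{v_1}(x), f_{v_2}(x),\ldots$ are either equal or joined by an edge in $Z_0$.
If $x$ and $y$ lie in one $P$-orbit, then $f_{v_n}(x)=f_{v_n}(y)$ for large $n$, so $x$ and $y$ are connected through $Z_0$.
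This proves (1).

For $n\geq 1$, there are $q^n-1$ vertices of $A$ of height $n$ off the ray.
As $2\leq p\leq q$, we get
\[\zeta(Z\setminus Z_0)\geq \sum_{n=1}^\infty (q^n-1)\left( \frac{1}{p^{n-1}}-\frac{1}{p^n}\right) =(p-1)\sum_{n=1}^\infty \frac{q^n-1}{p^n}=\infty.\]
This proves (2).
\end{proof}


\section{Common fundamental domains}\label{sec-domain}

\subsection{A general lemma}\label{subsec-general}

A \textit{fundamental domain} for an action is a set $D$ such that each point is sent into $D$ by exactly one group element.
The next lemma is standard (see \cite[Section 2]{gab-ex}), and we include its proof.

\begin{lem}\label{lem-coupling}
Suppose that countable groups $N$ and $\Lambda$ have commuting measure-preserving actions on a measure space $\Omega$, with a common fundamental domain $D$ of measure $1$.
If $\Lambda$ is orbit equivalent to a group $\Lambda'$, then so is $N$.
\end{lem}

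\begin{proof}
Take free p.m.p.\ actions of $\Lambda$ and $\Lambda'$ on a space $W$ with the same orbits.
On $\Omega \times W$, let $\Lambda$ act diagonally and let $N$ act on the first coordinate.
The resulting action of $N\times \Lambda$ is free: if $(g, \lambda)$ fixes a point, then the second coordinate shows that $\lambda =e$, and the first then shows that $g=e$.

The set $D\times W$ is a fundamental domain for each of the two groups.
Identifying it with the quotient of $\Omega \times W$ by either group, we obtain a free p.m.p.\ action of the other group on $D\times W$.
These two actions have the same orbits, namely the intersections of $D\times W$ with the $(N\times \Lambda)$-orbits.

The projection $D\times W\to W$ is $\Lambda$-equivariant, so it maps each orbit bijectively onto an orbit.
Lift the action of $\Lambda'$ through these bijections.
The lifted action is free and has the same orbits as $\Lambda$, and hence as $N$.
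It is p.m.p.\ because each element of $\Lambda'$ agrees piecewise with elements of $\Lambda$.
\end{proof}

\subsection{Application to HNN extensions}\label{subsec-app}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Replacing $t$ and $\tau$ in (\ref{eq-G}) by their inverses if necessary, we may assume that $p<q$.
Let $h\colon G\to \Z$ be the homomorphism with $h(E)=0$ and $h(t)=1$, and put $N=\ker h$.
Since $E\cap tEt^{-1}=E_+=tE_-t^{-1}$, we have $\bm{m}(t)=q/p\neq 1$.
Also $\bm{m}$ is trivial on $E$, and therefore $\ker \bm{m}=N$.

The isomorphism $\tau$ extends to a linear automorphism of $\R^\nu$.
Hence $G$ acts affinely on $\R^\nu$, with $E=\Z^\nu$ acting by translations and $t$ acting as $\tau$.
The linear part of $g\in G$ is $\tau^{h(g)}$, so $N$ acts by translations.
This gives a homomorphism $\varphi \colon N\to \R^\nu$ with $\varphi(a)=a$ for $a\in E$.

Let $T$ be the Bass-Serre tree of $G$ \cite[I.5]{serre}.
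It has vertex set $G/E$ and edge set $G/E_+$, with $gE_+$ joining $gE$ to $gtE$.
With the height $h(gE)=h(g)$, it is a $(p, q)$-tree.
The group $N$ preserves the height and acts transitively on the set $N/E$ of vertices of height $0$.
The stabilizer of the base vertex $b=eE$ is $E$.

Let $L$ be the group of height-preserving automorphisms of $T$, with the topology of pointwise convergence.
Since $T$ is locally finite, $L$ is locally compact and second countable, and the stabilizer $U$ of $b$ is compact and open.
By Lemma \ref{lem-tree}, we may identify $S$ with $T$ and regard $\Gamma$ as a subgroup of $L$ acting simply transitively on the vertices of height $0$.
Thus $L=\bigsqcup_{\gamma \in \Gamma}\gamma U$, and taking inverses,
\begin{equation}\label{eq-L}
L=\bigsqcup_{\gamma \in \Gamma}U\gamma.
\end{equation}
In particular $L$ is generated by the compact subgroups $U$ and $\Gamma_v$, $v\in A$, so it is unimodular.

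Endow $\Omega =L\times \R^\nu$ with the Haar measure for which $D=U\times [0, 1)^\nu$ has measure $1$.
Let $N$ and $\Lambda =\Gamma \times \Z^\nu$ act on $\Omega$ by
\[g(l, u)=(gl, u+\varphi(g))\quad \text{and}\quad (\gamma, a)(l, u)=(l\gamma^{-1}, u-a),\]
where $gl$ is the composition of $l$ with the action of $g$ on $T$.
These actions commute and preserve the measure.
By (\ref{eq-L}), $D$ is a fundamental domain for $\Lambda$.
It is also one for $N$.
Indeed, given $(l, u)\in \Omega$, the elements $g\in N$ with $gl\in U$ are those sending the vertex $lb$ to $b$, and they form one coset $Eg_0$.
Exactly one element $ag_0$ of this coset satisfies
\[u+\varphi(ag_0)=u+\varphi(g_0)+a\in [0, 1)^\nu.\]

Since $p>1$, we have $\nu \geq 1$, so $\Z^\nu$ is orbit equivalent to $\Z$ by Theorem \ref{thm-dye}.
Using Corollary \ref{cor-free} and taking product actions, we see that $\Lambda$ is orbit equivalent to $F_\infty \times \Z$.
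By Lemma \ref{lem-coupling}, so is $N$.
\end{proof}

\begin{rem}
The assumption $p\neq q$ served only to identify $\ker \bm{m}$ with $\ker h$.
Thus $\ker h$, which is the normal closure of $E$ in $G$, is orbit equivalent to $F_\infty \times \Z$ whenever $p, q>1$.
\end{rem}

\begin{rem}\label{rem-odometer}
Both uses of Theorem \ref{thm-dye} can be made explicit.
For $d\geq 2$, the odometer on the space of sequences in $\{ 0,\ldots, d-1\}$ is addition of $1$ with carry.
Outside the eventually constant sequences, its orbits are the tail classes, that is, the classes of sequences agreeing in all but finitely many places.

For the action of $P=\bigcup_n\Gamma_{v_n}$ on $X$, order the $p$ orbits of $\Gamma_{v_{n-1}}$ inside $\Gamma_{v_n}x$ by their least points, and let $\ve_n(x)\in \{ 0,\ldots, p-1\}$ be the position of the one containing $x$.
On each $\Gamma_{v_n}$-orbit, $(\ve_1,\ldots, \ve_n)$ is a bijection onto $\{ 0,\ldots, p-1\}^n$ and the later digits are constant.
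So the digits are independent and uniformly distributed, and they map each $P$-orbit bijectively onto a tail class.
Pulling back the odometer gives $s_0$.

For $\Z^\nu$, one action suffices.
Take the translation action on the product of $\nu$ copies of the $2$-adic integers, viewed as the space of sequences in $\{ 0, 1\}^\nu$.
Almost every orbit is a tail class, and hence an orbit of the odometer with $d=2^\nu$.
\end{rem}


\end{document}
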